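\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title[Weakly damped KdV with rough forces]{Endpoint smoothing and the optimal class of forces for weakly damped KdV on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the weakly damped KdV equation on the torus with mean-zero $L^2$ data and a time-independent force $f$. Erdo\u{g}an and Tzirakis proved that for $f\in L^2$ the solution differs from the damped linear evolution by a term which stays bounded in $H^s$, $s<1$. We prove this for $s=1$ and for every $f\in H^{-2}$. It follows that every such force has a global attractor, which is bounded in $H^1$. Neither exponent can be improved, and just below $H^{-2}$ a generic force has an unbounded set of equilibria. The main new tool is a pointwise bound for time averages of $u^2$ which is linear in the energy, however large the solution is.
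\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real solutions of the weakly damped Korteweg--de Vries (KdV) equation driven by a rough force:
\begin{align}\label{eq:kdv}
&u_t+u_{xxx}+\gamma u+uu_x=f,\qquad t\ge0,\quad x\in\T=\R/2\pi\mathbb Z,\\
&u(x,0)=u_0(x)\in\dot L^2(\T).\nonumber
\end{align}
Here $\gamma>0$, and $f$ is a real distribution of mean zero which does not depend on time. A dot marks the real, mean-zero subspace of a function space. We write $\|\cdot\|$ for the $L^2$ norm, $L=-\partial_x^3$, and $S(t)=e^{-\gamma t}e^{tL}$.

When $\gamma=f=0$, global well-posedness is due to Bourgain \cite{Bou} in $L^2$, to Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} in $H^{-1/2}$, and to Kappeler and Topalov \cite{KT} in $H^{-1}$; see also \cite{KV}. Bourgain's method applies to \eqref{eq:kdv} if $f\in\dot L^2$. In that case the energy identity gives
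\begin{equation}\label{classical}
\|u(t)\|\le e^{-\gamma t}\|u_0\|+\|f\|/\gamma,
\end{equation}
and Erdo\u{g}an and Tzirakis \cite[Theorem 1.1]{ET2} proved the smoothing estimate
\begin{equation}\label{ET}
\sup_{t\ge0}\|u(t)-S(t)u_0\|_{H^s}\le C(s,\gamma,\|u_0\|,\|f\|),\qquad 0<s<1.
\end{equation}

We reach the endpoint $s=1$ with a force which is two derivatives rougher. Since \eqref{classical} is then meaningless, a substitute for $\|f\|/\gamma$ is needed. Let $c_0\in(0,1)$ be the absolute constant fixed in Section~\ref{sec:main}. For $f\in\dot H^{-2}$, let $N\ge0$ be the least integer satisfying the first condition below, and define $R$ by the second:
\begin{equation}\label{defR}
\|P_{>N}f\|_{H^{-2}}\le c_0\gamma,\qquad R=1+\gamma^{-1}\|P_{\le N}f\|.
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $f\in\dot H^{-2}$ and $u_0\in\dot L^2$. Then \eqref{eq:kdv} has a unique global solution in the class described in Section~\ref{sec:lwp}, and
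\begin{equation}\label{L2}
\|u(t)\|\les e^{-\gamma t/3}\|u_0\|+R+\gamma^4,\qquad t\ge0.
\end{equation}
Moreover $u(t)-S(t)u_0\in C^0_tH^1_x$, and
\begin{equation}\label{H1}
\sup_{t\ge0}\|u(t)-S(t)u_0\|_{H^1}\le C(\gamma)\,(R+\|u_0\|)^{10}.
\end{equation}
\end{theorem}

The theorem allows, for example, the derivative of a Dirac mass as the force. If $f\in\dot H^\rho$ with $-2<\rho\le0$, then $N^{2+\rho}\le\|f\|_{H^\rho}/(c_0\gamma)$, and so
\begin{equation}\label{Rrho}
R\le1+C(\rho)\big(\|f\|_{H^\rho}/\gamma\big)^{\frac2{2+\rho}}.
\end{equation}
The case $\rho=0$ contains \eqref{ET}. Restarting the solution at a time $T$ with $e^{-\gamma T/3}\|u_0\|\le1$, we obtain

\begin{corollary}\label{cor}
Let $f\in\dot H^{-2}$ and $u_0\in\dot L^2$. There is $T=T(\gamma,\|u_0\|)$ such that
\[
\|u(t)-S(t-T)u(T)\|_{H^1}\le C(\gamma)R^{10},\qquad t\ge T.
\]
\end{corollary}

We now compare these statements with earlier work. For $\gamma=f=0$, smoothing by less than one derivative was proved in \cite{ET1}. In that integrable case Kappeler, Schaad and Topalov \cite{KST} gained a full derivative, uniformly in time, by using Birkhoff coordinates and replacing the linear frequencies by the nonlinear ones. Oh \cite{Oh} gained almost one derivative for data in $H^s$, $s>-\frac12$, after a phase correction. For damped and forced equations, McConnell \cite{Mc} treated generalized KdV, and Chen, Xiang, Zhang and Zhao \cite{CXZZ} proved $H^s$ smoothing, $s<1$, for forces in $L^2_tH^s_x$.

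A global attractor is a compact invariant set which attracts every bounded subset of the phase space. For \eqref{eq:kdv} it was constructed by Ghidaglia \cite{Gh} in $H^2$, by Moise and Rosa \cite{MR} in higher Sobolev spaces, and by Goubet \cite{Go} in $L^2$. For $f\in\dot L^2$ the phase space was enlarged to $H^s$ by Tsugawa \cite{Ts} for $s>-\frac38$ and by Yang \cite{Ya} for $s=-\frac12$. Recently Shan \cite{Sh} reached $H^{-1}$, for a multivalued semiflow and again with $f\in\dot L^2$. The roughest forces that we know to have been treated on the torus are those of Li and Wu \cite{LW}, namely $f\in\dot H^\rho$ with $\rho>-\frac12$, in the phase space $\dot H^\rho$. We keep the phase space $\dot L^2$, so our results do not contain those on rougher data. For the force we obtain the full range.

\begin{theorem}\label{thm:att}
For every $f\in\dot H^{-2}$, equation \eqref{eq:kdv} has a global attractor in $\dot L^2$. It lies in the ball of radius $C(\gamma)R^{10}$ of $H^1$, and it is compact in $H^s$ for every $s<1$.
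\end{theorem}

The next theorem shows that the Sobolev exponents $1$ and $-2$ are optimal.

\begin{theorem}\label{thm:sharp}
Fix $\gamma>0$.
\begin{enumerate}
\item[(i)] Let $f$ be any distribution of mean zero. If \eqref{eq:kdv} has a distributional solution $u\in C([0,1];\dot L^2)$ for which $u(t)-S(t)u_0$ is bounded in $H^1$, then $f\in H^{-2}$.
\item[(ii)] Let $f=0$ and $s>1$. There are a time $t>0$ and a bounded sequence of data in $\dot L^2$ along which $\|u(t)-S(t)u_0\|_{H^s}\to\infty$.
\item[(iii)] Let $-3\le\rho<-2$. For all $f$ in a dense $G_\delta$ subset of $\dot H^\rho$, the stationary solutions of \eqref{eq:kdv} in $\dot L^2$ form a set which is unbounded, even in $H^{-1}$.
\item[(iv)] Let $-2\le\rho\le0$. There are smooth forces $f_n$, $n\ge1$, with $\|f_n\|_{H^\rho}\approx\gamma n^{2+\rho}$, for which \eqref{eq:kdv} has a stationary solution with $L^2$ norm $\approx n^2$.
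\end{enumerate}
\end{theorem}

For the forces in (iii) there is no bounded absorbing set and no global attractor. By (iv), the power in \eqref{Rrho} is the correct one for the radius of an absorbing ball. At $\rho=-2$ this radius cannot be bounded in terms of $\gamma$ and $\|f\|_{H^{-2}}$ alone, which is why $N$ appears in \eqref{defR}. We have not tried to optimize the exponent $10$.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}
On short time intervals we use the normal form of \cite{BIT,ET1,ET2}. We reach the endpoint by estimating the cubic term with Bourgain's $L^4$ inequality, in place of the $L^6$ inequality, which loses derivatives. The rough force produces new terms which need a separate treatment. The passage from short to long times is that of \cite{ET2}.

The main difficulty is \eqref{L2}. Put $F=\partial_x^{-2}f$. After the high frequency part of $\partial_x^{-3}f$ is subtracted from $u$, the energy identity contains the term $\int(P_{>N}F)u^2dx$. If $f\in H^\rho$ with $\rho>-\frac32$, then $P_{>N}F\to0$ uniformly, and the damping absorbs this term. If $F$ is only in $L^2$, we have to show that time averages of $u^2$ cannot concentrate in space, by a bound which is \emph{linear} in the energy. This is Proposition~\ref{prop:trace}, which to our knowledge is new even for $\gamma=f=0$.

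Its proof rests on the invariance of $\iint u^2\,dx\,dt$ under the KdV scaling. In a box where this integral is small, a local Miura transform \cite{Mi} reduces the problem to the linear estimates of Kenig, Ponce and Vega \cite{KPV}. The boxes where it is not small are counted by means of the flux of $\int u\,dx$. The scheme of a smallness criterion followed by a covering argument comes from partial regularity theory \cite{CKN}. The Miura transform was used for $H^{-1}$ bounds on the line in \cite{KPST,BK}, and related local smoothing estimates appear in \cite{BK,KV}. Our test functions are in the spirit of \cite{MP}.

\subsection{Notation}
We write $A\les B$ if $A\le CB$ with an absolute constant $C$, and $\la\cdot\ra=1+|\cdot|$. The Fourier coefficients of $g$ are $g_k$, and $\widehat g(k,\tau)$ is the space-time Fourier transform. The projections onto $|k|\le N$, $|k|>N$ and $k\ne0$ are $P_{\le N}$, $P_{>N}$ and $\Pi$. For $g$ of mean zero, $\partial_x^{-1}g$ is its primitive of mean zero and $\|g\|_{H^s}=\||\partial_x|^sg\|$. Throughout,
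\[
F=\partial_x^{-2}f,\qquad v=\partial_x^{-3}f,\qquad\text{so that}\quad\|F\|=\|v\|_{H^1}=\|f\|_{H^{-2}}.
\]
We fix an even function $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$.

\section{Local well-posedness with a force in $H^{-2}$}\label{sec:lwp}

We use the norms $\|w\|_{X^{0,b}}=\|\la\tau-k^3\ra^b\widehat w\|_{\ell^2_kL^2_\tau}$ and
\[
\|w\|_Y=\|w\|_{X^{0,1/2}}+\|\widehat w\|_{\ell^2_kL^1_\tau},\qquad
\|G\|_Z=\|G\|_{X^{0,-1/2}}+\|\la\tau-k^3\ra^{-1}\widehat G\|_{\ell^2_kL^1_\tau}.
\]
The spaces of restrictions to $0\le t\le\delta$ are denoted by $Y_\delta$ and $Z_\delta$. Note that $Y\subset C^0_tL^2_x$. The following estimates are known; see \cite{Bou,CKSTT} and \cite[Chapter 3]{ETbook}.

\begin{lemma}\label{lem:known}
For $0<\delta\le1$ and functions of mean zero in $x$,
\begin{gather*}
\|e^{tL}g\|_{Y_\delta}\les\|g\|,\qquad
\Big\|\int_0^te^{(t-s)L}G(s)\,ds\Big\|_{Y_\delta}\les\|G\|_{Z_\delta},\\
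\|\partial_x(w_1w_2)\|_{Z_\delta}\les\delta^{1/7}\|w_1\|_{Y_\delta}\|w_2\|_{Y_\delta},\qquad
\|G\|_{Z_\delta}\les\delta^{1/7}\|G\|_{L^2(\T\times[0,\delta])}.
\end{gather*}
Moreover, $\|w\|_{L^4(\T\times\R)}\les\|w\|_{X^{0,1/3}}$.
\end{lemma}

The function $w=u-v$ satisfies
\begin{equation}\label{eq:w}
w_t+w_{xxx}=-\gamma w-\gamma v-vv_x-\partial_x(vw)-\tfrac12\partial_x(w^2).
\end{equation}
By a solution of \eqref{eq:kdv} we mean a function $u$ for which $w$ solves \eqref{eq:w} and belongs to $Y$ locally in time. Since $v$ itself need not belong to $Y_\delta$, we need one more estimate.

\begin{lemma}\label{lem:vw}
For $0<\delta\le1$ we have $\|\partial_x(vw)\|_{Z_\delta}\les\delta^{1/7}\|v\|_{H^1}\|w\|_{Y_\delta}$.
\end{lemma}

\begin{proof}
Take a nearly optimal extension of $w$ and multiply it by $\chi_\delta=\chi(t/\delta)$. As $\|\widehat{\chi_\delta}\|_{L^1}+\|\chi_\delta\|_{H^{1/2}}\les1$, the resulting extension satisfies $\|w\|_{X^{0,1/2}}\les\|w\|_{Y_\delta}$ and $\|w\|_{L^2}\les\delta^{1/2}\|w\|_{Y_\delta}$. We have $\widehat{vw}(k,\tau)=\sum_{j+l=k}v_j\widehat w(l,\tau)$, where $j\neq0$ and
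\begin{equation}\label{res2}
|k^3-l^3|=|j|(k^2+kl+l^2)\ge\tfrac34|j|k^2.
\end{equation}
Write $\partial_x(vw)=G_1+G_2$, where $\widehat{G_1}$ is the part with $|\tau-k^3|\ge k^2/4$. On that set both $|k|\la\tau-k^3\ra^{-1/2}$ and the $L^2_\tau$ norm of $|k|\la\tau-k^3\ra^{-1}$ are bounded. Hence $\|G_1\|_Z\les\|v_j\|_{\ell^1}\|w\|_{L^2}$. In $G_2$ we have $|\tau-l^3|\ge k^2/2$, so $\|G_2\|_{L^2}\les\|v_j\|_{\ell^1}\|w\|_{X^{0,1/2}}$. Now use Lemma~\ref{lem:known} for $G_2$, and $\|v_j\|_{\ell^1}\les\|v\|_{H^1}$.
\end{proof}

If $\|F\|\le M$, the two lemmas bound the right side of \eqref{eq:w} in $Z_\delta$ by
\[
C\delta^{1/7}(\gamma+M+\|w\|_{Y_\delta})(M+\|w\|_{Y_\delta}),
\]
and they give the corresponding bound for differences. The contraction principle therefore yields

\begin{prop}\label{prop:lwp}
Let $\|u_0\|+\|F\|\le M$ and $\delta\le c(1+\gamma+M)^{-7}$, with $c>0$ absolute. Then \eqref{eq:kdv} has a unique solution on $[0,\delta]$. It satisfies $\|w\|_{Y_\delta}\les M$, and $w\in Y_\delta$ is a Lipschitz function of $(u_0,F)\in\dot L^2\times\dot L^2$ on this set of data.
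\end{prop}

If $u_0$ and $f$ are smooth, then the solution is smooth and global \cite{Gh,MR}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The $L^2$ bound}
Put $\Lambda=1+\gamma^2+\|F\|^{8/5}$. The following estimate is proved in Section~\ref{sec:trace}.

\begin{prop}\label{prop:trace}
Let $f$ be smooth, let $u$ be a smooth solution of \eqref{eq:kdv} on $[0,T]$, and let $M=\sup_{0\le t\le T}\|u(t)\|$. Then
\[
\sup_{x\in\T}\frac1T\int_0^Tu(x,t)^2\,dt\les M^2+\Lambda+T^{-2}.
\]
\end{prop}

Assume first that $u_0$ and $f$ are smooth, and that
\begin{equation}\label{NR}
\|P_{>N}F\|\le c_0\gamma,\qquad1+\gamma^{-1}\|P_{\le N}f\|\le R.
\end{equation}
Put $b=R+\gamma^4$. Then $\gamma\le b$ and $\|F\|\le\gamma R$. Since $(\gamma R)^{4/5}\le R+\gamma^4$, we have $\Lambda\les b^2$. The function $y=u-P_{>N}v$ satisfies $\|u-y\|\le b$ and
\begin{align*}
\frac d{dt}\|y\|^2&=-2\gamma\|y\|^2+2\int(P_{\le N}f-\gamma P_{>N}v)\,y\,dx-\int(P_{>N}F)\,u^2dx\\
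&\le-\gamma\|y\|^2+C\gamma b^2+\int|P_{>N}F|\,u^2dx.
\end{align*}
Let $T=1/\gamma$ and $m=\sup_{[0,T]}\|y\|$. By Proposition~\ref{prop:trace},
\[
\int_0^T\!\!\int|P_{>N}F|\,u^2\,dx\,dt\les\|P_{>N}F\|_{L^1}\,T(m^2+b^2)\les c_0(m^2+b^2).
\]
Thus, with an absolute constant $C_0$ independent of $c_0$,
\[
\|y(t)\|^2\le e^{-\gamma t}\|y(0)\|^2+C_0b^2+C_0c_0m^2,\qquad0\le t\le T.
\]
We fix $c_0$ so that $C_0c_0\le1/20$. Then $m^2\le2\|y(0)\|^2+Cb^2$. Since $e^{-1}+\frac1{10}<\frac12$, it follows that $\|y(T)\|^2\le\frac12\|y(0)\|^2+Cb^2$. Iteration gives $\|y(t)\|^2\les2^{-\gamma t}\|y(0)\|^2+b^2$ for all $t\ge0$, which implies \eqref{L2}.

For general $u_0$ and $f$, consider the smooth solutions with data $P_{\le n}u_0$ and forces $P_{\le n}f$. These forces satisfy \eqref{NR} with the $N$ and $R$ of \eqref{defR}, so \eqref{L2} holds uniformly in $n$. We can therefore iterate Proposition~\ref{prop:lwp} with a time step independent of $n$. The approximations converge in $C([0,T];L^2)$, for every $T$, to a global solution which satisfies \eqref{L2}.

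\subsection{The smoothing estimate}
Let $M$ and $\delta\le1$ be as in Proposition~\ref{prop:lwp}. For functions on $\T\times[0,\delta]$ put
\[
[z]=\Big(\sum_{k\ne0}k^2\sup_{0\le t\le\delta}|z_k(t)|^2\Big)^{1/2},\qquad
\cI G(t)=\int_0^tS(t-s)G(s)\,ds.
\]
Clearly $[\cI G]\le[G]$. We claim that $z=u-S(t)u_0$ satisfies
\begin{equation}\label{local}
[z]\le C(\gamma)\big(\|F\|+M^2+M^3\big).
\end{equation}
By Proposition~\ref{prop:lwp} and Fatou's lemma we may assume that $u_0$ and $f$ are smooth. The bound $\|w\|_{Y_\delta}\les M$ gives
\begin{equation}\label{ubounds}
\Big\|\sup_{0\le t\le\delta}|u_k(t)|\Big\|_{\ell^2}+\|u\|_{L^4(\T\times[0,\delta])}\les M.
\end{equation}

Let $D=\partial_t+\partial_x^3+\gamma$ and $U=\partial_x^{-1}u$. Then $DU=F_x-\frac12\Pi(u^2)$ and $D(U^2)=2U\,DU-\gamma U^2+6uu_x$. Therefore
\[
D\big(u+\tfrac16U^2\big)=f+\tfrac13UF_x-\tfrac\gamma6U^2-\tfrac16U\,\Pi(u^2).
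\]
This is the normal form of \cite{BIT,ET2}, written in physical space. For $k\ne0$ we have $(U\,\Pi(u^2))_k=\varrho_k+\cR_k$, where
\[
\varrho_k=\frac{i|u_k|^2u_k}k,\qquad
\cR_k=\sum_{\substack{k_1+k_2+k_3=k\\\Phi\ne0}}\frac{u_{k_1}u_{k_2}u_{k_3}}{ik_1},
\]
and $\Phi=(k_1+k_2)(k_1+k_3)(k_2+k_3)$. Indeed, $\Pi$ removes the terms with $k_2+k_3=0$. Since $\sum_{j\neq0}|u_j|^2/j=0$, the remaining terms with $k_1+k_2=0$ add up to $\varrho_k$. So do those with $k_1+k_3=0$, and the one term common to both families also equals $\varrho_k$. By Duhamel's formula, apart from the zero mode,
\begin{equation}\label{nf}
z=-\tfrac16\big(U^2-S(t)U(0)^2+\gamma\cI(U^2)\big)+\cI f+\tfrac13\cI(UF_x)-\tfrac16\cI(\varrho+\cR).
\end{equation}

We estimate these terms in turn. Young's inequality gives
\begin{equation}\label{bil}
[\partial_x^{-1}g\cdot\partial_x^{-1}h]\les\big\|\sup_t|g_k|\big\|_{\ell^2}\big\|\sup_t|h_k|\big\|_{\ell^2}.
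\end{equation}
Hence $[U^2]+[S(t)U(0)^2]\les M^2$. Also $[\varrho]\les M^3$ by \eqref{ubounds}.

If $G$ does not depend on time, then $|(\cI G)_k|\le2|G_k|/|k|^3$. Thus $[\cI f]\les\|F\|$. Write $U=V+W$ with $V=\partial_x^{-1}v$ and $W=\partial_x^{-1}w$. Since $VF_x=(VF)_x-vF$, the same bound gives $[\cI(VF_x)]\les M^2$.

For $WF_x$ we use $DW=G:=-\gamma V-\frac12\Pi(u^2)$, which gives
\[
\frac d{ds}\Big(e^{(ik^3-\gamma)(t-s)}W_l(s)\Big)=e^{(ik^3-\gamma)(t-s)}\big(G_l(s)-i(k^3-l^3)W_l(s)\big).
\]
Integrating this and using \eqref{res2}, Cauchy--Schwarz and \eqref{ubounds}, we get
\[
|(\cI(WF_x))_k|\les\sum_{\substack{j+l=k\\ j\neq0}}\frac{|jF_j|}{|k^3-l^3|}\Big(\sup_t|W_l|+\int_0^\delta|G_l|\,ds\Big)
\les\frac{M(M+\gamma M+M^2)}{k^2}.
\]
So $[\cI(WF_x)]\le C(\gamma)(M^2+M^3)$. The proof of \eqref{local} is completed by the next proposition, which is proved in Section~\ref{sec:tri}.

\begin{prop}\label{prop:tri}
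If $u=w+v$, $\delta\le1$, and $\|w\|_{Y_\delta}+\|F\|\les M$, then $[\cI\cR]\les M^3$.
\end{prop}

By \eqref{L2} we can take $M=C(\gamma)(R+\|u_0\|)$ and $\delta=c(\gamma)M^{-7}$ on all the intervals $[j\delta,(j+1)\delta]$. For $J\delta\le t\le(J+1)\delta$,
\[
u(t)-S(t)u_0=\big(u(t)-S(t-J\delta)u(J\delta)\big)+\sum_{j=1}^JS(t-j\delta)\big(u(j\delta)-S(\delta)u((j-1)\delta)\big).
\]
By \eqref{local}, the $H^1$ norm of the right side is at most $C(\gamma)M^3(1-e^{-\gamma\delta})^{-1}\le C(\gamma)M^{10}$. This is \eqref{H1}. Each Fourier coefficient is continuous in time, so continuity in $H^1$ follows from \eqref{local} by dominated convergence.\qed

\section{Proof of Proposition~\ref{prop:trace}}\label{sec:trace}

We regard $u$ and $F$ as functions on the line. The equation is preserved by the rescaling
\begin{equation}\label{scale}
u\mapsto\ell^2u(x_0+\ell x,t_0+\ell^3t),\qquad F\mapsto\ell^3F(x_0+\ell x),\qquad\gamma\mapsto\ell^3\gamma.
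\end{equation}
On corresponding sets, $\iint u^2\,dx\,dt$ is unchanged and $\int F^2dx$ is multiplied by $\ell^5$. Our first lemma is local and involves no boundary conditions.

\begin{lemma}\label{lem:eps}
There is an absolute constant $\eps_0\in(0,1)$ with the following property. Let $u$ and $F=F(x)$ be smooth and real, let $0\le\gamma\le1$, and suppose that $u_t+u_{xxx}+\gamma u+uu_x=F_{xx}$ on $[-1,1]\times[0,1]$. Then
\[
\int_0^1\!\!\int_{-1}^1(u^2+F^2)\,dx\,dt\le\eps_0\quad\Longrightarrow\quad\int_0^1u(0,t)^2\,dt\les1.
\]
\end{lemma}

\begin{proof}
With $q=-u/6$ and $G=-F/6$ the equation becomes
\begin{equation}\label{eq:q}
q_t+q_{xxx}-6qq_x=G_{xx}-\gamma q.
\end{equation}
For an interval $I$ define
\[
\nu(I,t)=|I|^{1/2}\inf\big\{\|y\|_{L^2(I)}:\ y'=q(\cdot,t)\text{ on }I\big\}.
\]
This local $H^{-1}$ norm is invariant under \eqref{scale}.

\smallskip
\emph{Step 1.} We show that there are absolute constants $\nu_0,C_1>0$ for which the following holds. Suppose that \eqref{eq:q} holds on $[-2,2]\times[0,1]$ with $0\le\gamma\le1$, that $\iint(q^2+G^2)\le\eps\le1$ there, and that $\nu([-2,2],t)\le\nu_0$ for $0\le t\le1$. Then
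\begin{equation}\label{step1}
\sup_{0\le t\le1}\nu([-1,1],t)\le C_1\eps^{1/2},\qquad\int_0^1q(0,t)^2\,dt\le C_1\eps.
\end{equation}

In this step spatial norms are taken over $[-2,2]$. Let $\varphi=\chi/\int\chi$, and let $\cP g$ be the primitive of $g$ with $\int\varphi\,\cP g=0$. Then $\|\cP g\|_{L^\infty}\le\|g\|_{L^1}$ and $\|\cP q(t)\|\les\nu_0$. If $\nu_0$ is small, the contraction principle in $L^2$ gives a unique solution of $r=\cP q-\cP(r^2)$ with $\|r(t)\|\les\nu_0$. Thus
\[
r_x+r^2=q,\qquad\int\varphi\,r\,dx=0.
\]
The function $r$ is smooth in $(x,t)$, by the implicit function theorem and the differential equation. For each $t$ it vanishes at some point, so $\|r\|_{L^\infty}\le2\|r_x\|$ and $\|r\|_{L^\infty}^2\le2\|r\|\|r_x\|$. In particular $\|r_x\|\le\|q\|+2\|r\|\|r_x\|$. For small $\nu_0$ we conclude that, at each time,
\begin{equation}\label{rb}
\|r_x\|+\|r\|_{L^\infty}+\|r\|_{L^\infty}^2+\|r^2\|+\|r^3\|\les\|q\|.
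\end{equation}

Define $h$ by
\begin{equation}\label{eq:r}
r_t+r_{xxx}=(2r^3+G)_x-2rG+h.
\end{equation}
Miura's identity $(\partial_x+2r)(r_t+r_{xxx}-6r^2r_x)=q_t+q_{xxx}-6qq_x$ and \eqref{eq:q} give
\[
h_x+2rh=(2r_x+4r^2)G-\gamma q.
\]
Since $\|G\|\le1$, the right side is $O(\|q\|)$ in $L^1$. Next integrate \eqref{eq:r} against $\varphi$. Using $\int\varphi\,r_t=0$ and \eqref{rb}, we find $|\int\varphi h|\les\|q\|+\|G\|$. As $h=\int\varphi h+\cP(h_x)$, we obtain
\[
\|h\|_{L^\infty}\les\|q\|+\|G\|+\nu_0\|h\|_{L^\infty}.
\]
For small $\nu_0$ the last term is absorbed by the left side.

The function $p=\chi(x)r$ solves $p_t+p_{xxx}=\partial_xE_1+E_2$ on $\R\times[0,1]$, with
\[
E_1=\chi(2r^3+G)+3\chi'r_x,\qquad E_2=\chi(h-2rG)-\chi'(2r^3+G)+\chi'''r.
\]
Both are supported in $|x|\le2$, and by the bounds above they are $O(\eps^{1/2})$ in $L^2_{x,t}$. The homogeneous and inhomogeneous smoothing estimates for the Airy equation \cite[Theorem 3.5]{KPV} give, for any $t_0\in[0,1]$,
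\[
\|p\|_{L^\infty_tL^2_x}+\|p_x\|_{L^\infty_xL^2_t}\les\|p(t_0)\|_{L^2}+\|E_1\|_{L^1_xL^2_t}+\|E_2\|_{L^1_tL^2_x}.
\]
Choose $t_0$ with $\|q(t_0)\|^2\le\eps$. Then the right side is $O(\eps^{1/2})$. On $[-1,1]$ the function $p+\int_0^xp^2$ is a primitive of $q$, which proves the first bound in \eqref{step1}. The second follows from $q(0,t)=p_x(0,t)+r(0,t)^2$ and \eqref{rb}.

\smallskip
\emph{Step 2.} We remove the hypothesis on $\nu$ by induction on scales. Write $I(x,\ell)=[x-\ell,x+\ell]$. Call $(x,\ell)$ admissible if $\ell$ is a power of $2$ and $|x|+4\ell\le1$. We claim that, if $\eps_0$ is small enough,
\begin{equation}\label{ind}
\nu(I(x,\ell),t)\le C_1\eps_0^{1/2}\qquad\text{for all admissible }(x,\ell)\text{ and }0\le t\le1.
\end{equation}
This holds for all sufficiently small $\ell$, because $\nu(I,t)\les|I|^2\|q\|_{L^\infty}$.

Suppose that it holds at the scale $\ell/2$, and let $(x,\ell)$ be admissible. The interval $I(x,2\ell)$ is the union of the seven intervals $I(x+j\ell/2,\ell/2)$, $|j|\le3$, and the corresponding pairs are admissible. Consecutive intervals overlap in half their length. Comparing the optimal primitives on the overlaps, we get $\nu(I(x,2\ell),t)\les C_1\eps_0^{1/2}$. We fix $\eps_0$ so that this is at most $\nu_0$. For any interval $J\subset[0,1]$ of length $\ell^3$ we can now rescale $I(x,2\ell)\times J$ to $[-2,2]\times[0,1]$ and apply Step 1 with $\eps=\eps_0$. This proves \eqref{ind} at the scale $\ell$.

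For $(x,\ell)=(0,\frac14)$, the same application of Step 1 gives $\int_Jq(0,t)^2dt\les1$ whenever $|J|=1/64$. The lemma follows.
\end{proof}

We return to the setting of Proposition~\ref{prop:trace}. By translation it suffices to consider $x=0$. Put
\[
\mu(E)=\iint_Eu^2\,dx\,dt,\qquad Q_\ell(t)=[-\ell,\ell]\times[t-\ell^3,t+\ell^3],\qquad\ell_0=c_1\Lambda^{-1/4}.
\]
Here $c_1\le1$ is an absolute constant, small in terms of $\eps_0$. For $\ell\le\ell_0$ we have
\begin{equation}\label{small}
\ell\le1,\qquad\ell^2\gamma\le c_1^2,\qquad\ell^{5/2}\|F\|\le c_1^{5/2}.
\end{equation}
We call $Q_\ell(t)$ an interior box if $\ell\le\ell_0$ and $[t-\ell^3,t+\ell^3]\subset[0,T]$. The next two lemmas come from the identity
\begin{equation}\label{flux}
\frac d{dt}\int u\Psi\,dx=\int\Big(\tfrac12u^2\Psi_x+u(\Psi_t+\Psi_{xxx}-\gamma\Psi)+F\Psi_{xx}\Big)dx,
\end{equation}
in which the quadratic term is nonnegative wherever $\Psi$ increases.

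\begin{lemma}\label{lem:grow}
For every $K$ there is $A=A(K)\ge1$ such that, if $Q_{A\ell}(t)$ is an interior box and $\mu(Q_\ell(t))>\eps_0/2$, then $\mu(Q_{A\ell}(t))\ge K$.
\end{lemma}

\begin{proof}
Suppose that $Q_{2\ell}(t)$ is an interior box, and let $a=\mu(Q_{2\ell}(t)\setminus Q_\ell(t))$. Rescale $Q_\ell(t)$ to $[-1,1]^2$, and integrate \eqref{flux} in time with $\Psi=x\chi(x)\chi(t)$. On $[-1,1]^2$ we have $\Psi_x=1$ and $\Psi_t=\Psi_{xxx}=0$. By Cauchy--Schwarz and \eqref{small},
\[
\mu(Q_\ell(t))\les a+a^{1/2}+c_1^2\,\mu(Q_\ell(t))^{1/2}+c_1^{5/2}.
\]
Hence $\mu(Q_\ell(t))\les a+a^{1/2}+c_1^2$. If $c_1$ is small and $\mu(Q_\ell(t))>\eps_0/2$, this forces $a\gtrsim\eps_0^2$. Applying this at the scales $\ell,2\ell,\dots,2^{m-1}\ell$ gives $\mu(Q_{2^m\ell}(t))\gtrsim m\eps_0^2$. Take $A=2^m$ with $m$ large.
\end{proof}

\begin{lemma}\label{lem:pack}
There is an absolute constant $K$ with the following property. Let $Q_{\ell_j}(t_j)$ be finitely many interior boxes such that $\mu(Q_{\ell_j}(t_j))\ge K$, and $|t_i-t_j|\ge2\max(\ell_i^3,\ell_j^3)$ for $i\ne j$. Then
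\[
\sum_j\ell_j^{-1}\les T(M^2+\Lambda)+M.
\]
\end{lemma}

\begin{proof}
Define $\lambda(t)$ by $\lambda(t)^3=\min\{\ell_0^3,\ \min_j(\ell_j^3+|t-t_j|)\}$. Then $\lambda^3$ is $1$-Lipschitz and
\begin{equation}\label{lam}
\int_0^T\lambda^{-4}\,dt\le T\ell_0^{-4}+6\sum_j\ell_j^{-1}.
\end{equation}
The intervals $|t-t_j|<\ell_j^3$ are disjoint. By the separation hypothesis, $\ell_j\le\lambda\le2\ell_j$ on the $j$th of them.

Let $\psi(y)=\int_0^y\chi^4$ and
\[
\Psi(x,t)=\psi\big(x/\lambda(t)\big)-\psi(2)\,x/\pi,\qquad|x|\le\pi.
\]
Since $\lambda\le1$, this defines a bounded function on $\T\times[0,T]$, smooth in $x$ and Lipschitz in $t$. With $\chi$ evaluated at $x/\lambda$, it satisfies
\[
\Psi_x=\lambda^{-1}\chi^4-\psi(2)/\pi,\qquad|\Psi_t|+|\Psi_{xxx}|\les\lambda^{-3}\chi^2,\qquad\|\Psi_{xx}\|\les\lambda^{-3/2}.
\]
As $\chi(x/\lambda)$ is supported in $|x|\le2\lambda$,
\[
\int|u|\,|\Psi_t+\Psi_{xxx}|\,dx\le\frac14\int u^2\lambda^{-1}\chi^4\,dx+C\lambda^{-4}.
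\]
By \eqref{small} we also have $\|F\|\lambda^{-3/2}\le\lambda^{-4}$ and $\gamma M\le M^2+\lambda^{-4}$. Integrating \eqref{flux} over $[0,T]$ therefore gives
\[
\int_0^T\!\!\int u^2\lambda^{-1}\chi^4\,dx\,dt\les M+TM^2+\int_0^T\lambda^{-4}\,dt.
\]
The left side is at least $\frac K2\sum_j\ell_j^{-1}$. If $K$ is large, it absorbs the sum in \eqref{lam}.
\end{proof}

We now fix $K$ as in Lemma~\ref{lem:pack}, and then $A$ as in Lemma~\ref{lem:grow}. Both are absolute constants. The intervals of generation $n$ are those obtained by dividing $[0,T]$ into $8^n$ equal parts. For such an interval $J$, let $t_J$ be its midpoint and $\ell_J=|J|^{1/3}$. We consider only the generations with $\ell_J\le\ell_0/A$. In the first of these,
\begin{equation}\label{top}
\sum_J\ell_J^{-1}\les T\Lambda+T^{-1/3}.
\end{equation}

Call $J$ bad if $\mu([-\ell_J,\ell_J]\times J)>\eps_0/2$. A bad interval satisfies $|J|M^2>\eps_0/2$. Thus $\ell_J^{-1}\les M^{2/3}$, and there are only finitely many bad intervals. If $J$ is not bad, then Lemma~\ref{lem:eps}, \eqref{scale} and \eqref{small} give $\int_Ju(0,t)^2dt\les\ell_J^{-1}$. Start with the first generation, and keep subdividing bad intervals until none remain. Every interval of the resulting partition belongs to the first generation or is one of the eight children of a bad interval. By \eqref{top},
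\begin{equation}\label{sumbad}
\int_0^Tu(0,t)^2\,dt\les T\Lambda+T^{-1/3}+\sum_{J\text{ bad}}\ell_J^{-1}.
\end{equation}

In each generation there are $O(1)$ intervals for which $Q_{A\ell_J}(t_J)$ is not an interior box. The bad ones among them contribute a geometric sum of size $O(M^{2/3})$. All other bad intervals satisfy $\mu(Q_{A\ell_J}(t_J))\ge K$, by Lemma~\ref{lem:grow}. Go through these in order of increasing length, and select $J$ if $|t_J-t_{J'}|\ge2A^3|J|$ for every $J'$ selected before it. Lemma~\ref{lem:pack} applies to the boxes $Q_{A\ell_J}(t_J)$ of the selected intervals.

If $J$ is not selected, then $|t_J-t_{J'}|<2A^3|J|$ for some selected $J'$ with $|J'|\le|J|$. For a given $J'$ there are $O(1)$ such $J$ in each generation, so together they contribute $O(\ell_{J'}^{-1})$. Consequently
\[
\sum_{J\text{ bad}}\ell_J^{-1}\les M^{2/3}+M+T(M^2+\Lambda).
\]
Each of $M^{2/3}$, $M$ and $T^{-1/3}$ is $O(TM^2+T+T^{-1})$. The proposition now follows from \eqref{sumbad}.\qed

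\section{Proof of Proposition~\ref{prop:tri}}\label{sec:tri}

Extend $w$, keeping its mean zero, so that $\|w\|_Y\les M$. Extend $u$ as $w+\chi(t)v$. For $0\le t\le1$,
\[
\Big|\int_0^te^{(ik^3-\gamma)(t-s)}e^{i\tau s}\,ds\Big|\les\la\tau-k^3\ra^{-1}.
\]
Hence $[\cI\cR]\les\|k\la\tau-k^3\ra^{-1}\widehat\cR\|_{\ell^2_kL^1_\tau}$. Put
\[
\sigma=\la\tau-k^3\ra,\qquad\alpha_w=|\widehat w|,\qquad\alpha_v=|v_k||\widehat\chi(\tau)|,\qquad\alpha=\alpha_w+\alpha_v.
\]
Let $g=d_k/\sigma$, where $d_k\ge0$ and $\|d\|_{\ell^2}=1$. By duality it suffices to show that
\begin{equation}\label{dual}
\sum_{\Phi\ne0}\int\frac{|k|}{|k_1|}\,\alpha(k_1,\tau_1)\,\alpha(k_2,\tau_2)\,\alpha(k_3,\tau_3)\,g(k,\tau)\,d\tau_1d\tau_2d\tau_3\les M^3,
\end{equation}
where $k=k_1+k_2+k_3$, $\tau=\tau_1+\tau_2+\tau_3$, and $k,k_1,k_2,k_3\neq0$.

In each case below we distribute the multiplier among the four factors and drop the restrictions on the sum. We then apply Plancherel's theorem and H\"older's inequality. For a function $h(k,\tau)$, let $\|h\|_p$ denote the $L^p(\T\times\R)$ norm of its inverse Fourier transform. By Lemma~\ref{lem:known}, the Hausdorff--Young inequality and the definition of $Y$,
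\[
\|\alpha\|_4+\|\alpha/|k|\|_\infty+\|\alpha^\vee\|_{L^\infty_tL^2_x}+\|\sigma^{1/2}\alpha_w\|_2\les M,\qquad\|g\|_4\les1.
\]
For the part coming from the force, let $\beta=|F_k|\la\tau\ra^{1/2}|\widehat\chi(\tau)|$. Since $\sigma\les|k|^3\la\tau\ra$,
\begin{equation}\label{beta}
|k|\alpha_v\le\beta,\qquad\sigma^{1/2}\alpha_v\les|k|^{1/2}\beta,\qquad\|\beta\|_2+\||k|^{-1/2}\beta\|_4\les M.
\end{equation}
The $L^4$ bound follows from Hausdorff--Young and $\||k|^{-1/2}F_k\|_{\ell^{4/3}}\les\|F\|$.

If $|k_1|\ge|k|/2$, the multiplier is bounded, and we put all four factors in $L^4$. From now on let $|k_1|<|k|/2$. Then $k_2+k_3=k-k_1$ and $(k_1+k_2)+(k_1+k_3)=k+k_1$ both exceed $|k|/2$ in absolute value. As $\Phi\neq0$, this gives $|\Phi|\gtrsim k^2$. With $\sigma_i=\la\tau_i-k_i^3\ra$, the identity $k^3-k_1^3-k_2^3-k_3^3=3\Phi$ shows that
\[
\max(\sigma,\sigma_1,\sigma_2,\sigma_3)\gtrsim|\Phi|\gtrsim k^2.
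\]

\emph{Case 1: $\sigma$ is the largest.} We have $\||k|\,g\,\mathbf 1_{\sigma\gtrsim k^2}\|_2\les1$. Use $L^\infty\times L^4\times L^4\times L^2$.

\emph{Case 2: $\sigma_1$ is the largest.} The first factor becomes $\sigma^{1/2}\alpha/|k|$. The inverse Fourier transform of $\sigma^{1/2}\alpha_w/|k|$ is $O(M)$ in $L^2_tH^1_x\subset L^2_tL^\infty_x$. For this part use $L^2_tL^\infty_x\times L^\infty_tL^2_x\times L^4\times L^4$. The other part is at most $C|k|^{-1/2}\beta$, and for it we put all four factors in $L^4$.

\emph{Case 3: $\sigma_2$ or $\sigma_3$ is the largest.} By symmetry assume that it is $\sigma_3$. If the third factor is $\alpha_w$, use $|k|\les\sigma_3^{1/2}$ and $L^\infty\times L^4\times L^2\times L^4$. Suppose that it is $\alpha_v$. If $|k_3|\le2|k_1|$, then by \eqref{beta}
\[
\frac{|k|}{|k_1|}\alpha_v(k_3,\tau_3)\les\frac{\sigma_3^{1/2}}{|k_3|}\alpha_v(k_3,\tau_3)\les|k_3|^{-1/2}\beta(k_3,\tau_3),
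\]
and we put all four factors in $L^4$. If $|k_3|>2|k_1|$, we claim that
\[
|k|\,\alpha_v(k_3,\tau_3)\les\beta(k_3,\tau_3).
\]
This is immediate when $|k_3|\ge|k|/2$. When $|k_3|<|k|/2$, we have $|k_1+k_2|>|k|/2$ and $|k_1+k_3|>|k_3|/2$. Hence $\sigma_3\gtrsim|\Phi|\gtrsim k^2|k_3|$, and the claim follows from \eqref{beta}. Now $L^\infty\times L^4\times L^2\times L^4$ completes the proof of \eqref{dual}.\qed

\section{Proof of Theorem~\ref{thm:att}}

By Proposition~\ref{prop:lwp} and Theorem~\ref{thm:main}, the solution maps form a continuous semigroup on $\dot L^2$, and \eqref{L2} provides a bounded absorbing set. Let $\mathcal B$ be the closed ball of $\dot H^1$ whose radius is the bound in Corollary~\ref{cor}. It is compact in $L^2$, and
\[
\operatorname{dist}_{L^2}(u(t),\mathcal B)\le e^{-\gamma(t-T)}\|u(T)\|,\qquad t\ge T.
\]
So $\mathcal B$ attracts bounded sets, and the semigroup is asymptotically compact. A continuous, asymptotically compact semigroup with a bounded absorbing set has a global attractor $\mathcal A$ \cite[Chapter I]{Te}. Since $\mathcal A$ is bounded and invariant, it lies in the closed attracting set $\mathcal B$. Compactness in $H^s$, $s<1$, follows by interpolation.\qed

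\section{Proof of Theorem~\ref{thm:sharp}}

(i) Integrating the equation for $z=u-S(t)u_0$ over $[0,1]$ gives
\[
f=z(1)+\int_0^1\big(z_{xxx}+\gamma z+\tfrac12\partial_x(u^2)\big)\,dt.
\]
Since $L^1(\T)\subset H^{-1}(\T)$, the right side belongs to $H^{-2}$.

\smallskip
(ii) Take $u_0=2a(\cos x+\cos nx)$ with $n\ge2$ and $a>0$ small. Then $M\approx a$, and we can fix $\delta=\delta(\gamma)$. In this part constants may depend on $\gamma$. By \eqref{local}, $[z]\les a^2$. Put $U^0=S(t)\partial_x^{-1}u_0$. Then $[U^2-(U^0)^2]\les a^3$ by \eqref{bil}. So \eqref{nf} and Proposition~\ref{prop:tri} give
\[
\Big[z+\tfrac16\big((U^0)^2-S(t)U^0(0)^2+\gamma\cI((U^0)^2)\big)\Big]\les a^3.
\]
At the frequency $n+1$ the coefficient of $(U^0)^2$ is $-2a^2n^{-1}e^{i(n^3+1)t-2\gamma t}$. That of $\cI((U^0)^2)$ is $O(a^2n^{-3})$, because $(n+1)^3-n^3-1=3n(n+1)$. Therefore
\[
|z_{n+1}(\delta)|\ge\frac{a^2}{3n}\big(e^{-\gamma\delta}-e^{-2\gamma\delta}\big)-\frac{Ca^2}{n^3}-\frac{Ca^3}n.
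\]
Fix $a$ small enough. Then $\|z(\delta)\|_{H^s}\ge c(a,\gamma)n^{s-1}$ for all large $n$.

\smallskip
For the last two parts we need a stationary cnoidal wave of mean zero. Maximize $\int\Theta^3$ over $\Theta\in\dot H^1$ with $\|\Theta'\|\le1$. The maximum is positive, and it is attained by compactness. By the Euler--Lagrange equation, a positive multiple of the maximizer is a smooth, nonzero solution of
\[
\Theta''+\tfrac12\Theta^2=\text{const},\qquad\int\Theta\,dx=0.
\]
Put $\Theta_n(x)=\Theta(nx)$ and $\cE(u)=u_{xxx}+uu_x+\gamma u$. Then $\cE(n^2\Theta_n)=\gamma n^2\Theta_n$.

\smallskip
(iv) Take $f_n=\gamma n^2\Theta_n$, for which $\|f_n\|_{H^\rho}=\gamma n^{2+\rho}\|\Theta\|_{H^\rho}$.

\smallskip
(iii) Since $\rho+3\ge0$ and $L^1\subset H^{\rho+1}$, the map $\cE:\dot H^{\rho+3}\to\dot H^\rho$ is a continuous polynomial. Let $\mathcal O_m$ be the interior of the set
\[
\{\cE(u):u\in\dot H^{\rho+3},\ \|u\|_{H^{-1}}>m\}.
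\]
By Baire's theorem it suffices to show that each $\mathcal O_m$ is dense in $\dot H^\rho$.

Let $f$ be a real trigonometric polynomial of mean zero. Put $g=\partial_x^{-1}f$ and $\kappa=\frac1{2\pi}\int\Theta^2$. We produce $f$ from the interaction of two high frequency waves, as in a step of convex integration; compare \cite{Pa} for the unforced stationary equation. Let
\[
u_n=n^2\Theta_n+y_n,\qquad y_n=\kappa^{-1}n^{-2}g\,\Theta_n.
\]
For large $n$ the function $u_n$ has mean zero, $\|u_n\|_{H^{-1}}\ge cn$, and
\[
\cE(u_n)-f=\gamma u_n+\partial_x\Big(g\,(\kappa^{-1}\Theta_n^2-1)+\partial_x^2y_n\Big)+\tfrac12\partial_x(y_n^2).
\]
The function $u_n$ and the function in large parentheses have Fourier support in $|k|\ge n/2$. Their $L^2$ norms are $O(n^2)$ and $O(1)$ respectively. Also $\|y_n^2\|=O(n^{-4})$. Hence $\|\cE(u_n)-f\|_{H^\rho}=O(n^{2+\rho})\to0$.

Finally, for real $\theta$,
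\[
d\cE(\theta u_n)h=(\partial_x^3+\gamma)h+\theta\,\partial_x(u_nh).
\]
As maps from $\dot H^{\rho+3}$ to $\dot H^\rho$, the first operator is an isomorphism and the second is compact. So $d\cE(\theta u_n)$ is invertible for all but countably many $\theta$. For large $n$ and such $\theta$ close to $1$, the inverse function theorem gives $\cE(\theta u_n)\in\mathcal O_m$. These points come arbitrarily close to $f$, so $\mathcal O_m$ is dense.\qed

\begin{thebibliography}{99}

\bibitem{BIT} A.~Babin, A.~Ilyin and E.~Titi, \emph{On the regularization mechanism for the periodic Korteweg--de Vries equation}, Comm. Pure Appl. Math. 64 (2011), 591--648.

\bibitem{Bou} J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations II}, Geom. Funct. Anal. 3 (1993), 209--262.

\bibitem{BK} T.~Buckmaster and H.~Koch, \emph{The Korteweg--de Vries equation at $H^{-1}$ regularity}, arXiv:1112.4657.

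\bibitem{CKN} L.~Caffarelli, R.~Kohn and L.~Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier--Stokes equations}, Comm. Pure Appl. Math. 35 (1982), 771--831.

\bibitem{CXZZ} Y.~Chen, S.~Xiang, Z.~Zhang and J.-C.~Zhao, \emph{Exponential mixing for Korteweg--de Vries equation with localized noise}, arXiv:2608.01863.

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and T.~Tao, \emph{Sharp global well-posedness for KdV and modified KdV on $\R$ and $\T$}, J. Amer. Math. Soc. 16 (2003), 705--749.

\bibitem{ET1} M.~B.~Erdo\u{g}an and N.~Tzirakis, \emph{Global smoothing for the periodic KdV evolution}, Int. Math. Res. Not. (2013), 4589--4614.

\bibitem{ET2} M.~B.~Erdo\u{g}an and N.~Tzirakis, \emph{Long time dynamics for forced and weakly damped KdV on the torus}, arXiv:1108.3358.

\bibitem{ETbook} M.~B.~Erdo\u{g}an and N.~Tzirakis, \emph{Dispersive Partial Differential Equations: Wellposedness and Applications}, Cambridge University Press, 2016.

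\bibitem{Gh} J.-M.~Ghidaglia, \emph{Weakly damped forced Korteweg--de Vries equations behave as a finite dimensional dynamical system in the long time}, J. Differential Equations 74 (1988), 369--390.

\bibitem{Go} O.~Goubet, \emph{Asymptotic smoothing effect for weakly damped forced Korteweg--de Vries equations}, Discrete Contin. Dyn. Syst. 6 (2000), 625--644.

\bibitem{KPST} T.~Kappeler, P.~Perry, M.~Shubin and P.~Topalov, \emph{The Miura map on the line}, arXiv:math/0506411.

\bibitem{KST} T.~Kappeler, B.~Schaad and P.~Topalov, \emph{Qualitative features of periodic solutions of KdV}, arXiv:1110.0455.

\bibitem{KT} T.~Kappeler and P.~Topalov, \emph{Global wellposedness of KdV in $H^{-1}(\T,\R)$}, Duke Math. J. 135 (2006), 327--360.

\bibitem{KPV} C.~Kenig, G.~Ponce and L.~Vega, \emph{Well-posedness and scattering results for the generalized Korteweg--de Vries equation via the contraction principle}, Comm. Pure Appl. Math. 46 (1993), 527--620.

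\bibitem{KV} R.~Killip and M.~Vi\c{s}an, \emph{KdV is well-posed in $H^{-1}$}, Ann. of Math. 190 (2019), 249--305.

\bibitem{LW} Y.~Li and Y.~Wu, \emph{Global attractor for weakly damped forced KdV equation in low regularity on $\T$}, arXiv:0910.4652.

\bibitem{Mc} R.~McConnell, \emph{Global attractor for the periodic generalized Korteweg--de Vries equation through smoothing}, arXiv:2105.13405.

\bibitem{MP} E.~Mitidieri and S.~I.~Pohozaev, \emph{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. 234 (2001).

\bibitem{Mi} R.~Miura, \emph{Korteweg--de Vries equation and generalizations I}, J. Math. Phys. 9 (1968), 1202--1204.

\bibitem{MR} I.~Moise and R.~Rosa, \emph{On the regularity of the global attractor of a weakly damped, forced Korteweg--de Vries equation}, Adv. Differential Equations 2 (1997), 257--296.

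\bibitem{Oh} S.~Oh, \emph{Resonant phase-shift and global smoothing of the periodic Korteweg--de Vries equation in low regularity settings}, arXiv:1206.3898.

\bibitem{Pa} M.~Pathak, \emph{Nontrivial weak solutions of the stationary KdV equation in sharp $L^p$ spaces}, arXiv:2603.12555.

\bibitem{Sh} M.~Shan, \emph{Global attractors for the weakly damped forced periodic KdV equation in $H^{-1}$}, arXiv:2611.40485.

\bibitem{Te} R.~Temam, \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed., Springer, 1997.

\bibitem{Ts} K.~Tsugawa, \emph{Existence of the global attractor for weakly damped, forced KdV equation on Sobolev spaces of negative index}, Commun. Pure Appl. Anal. 3 (2004), 301--318.

\bibitem{Ya} X.~Yang, \emph{Global attractor for the weakly damped forced KdV equation in Sobolev spaces of low regularity}, NoDEA 18 (2011), 273--285.

\end{thebibliography}
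\end{document}
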